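\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\pp}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\mumin}{\mu_{\min}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}

\title[Curves of minimal genus and symmetric products]{Curves of minimal genus with ample normal bundle and symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$ and irregularity $q$ that contains a smooth curve $C$ of genus $q$ with ample normal bundle. It is shown that, if the gonality of $C$ exceeds an explicit function of $n$, then the Albanese image of $X$ is a symmetric product of $C$. If the normal bundle is filtered by line bundles of positive degree, it suffices that the Clifford index of $C$ be at least $n$, and the general Albanese fibre is then rationally connected. In contrast with the case of surfaces, a condition on $C$ is necessary: the conclusion fails for every curve whose gonality is less than $n$ and whose genus is greater than $n$.
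\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the problem of recognizing the symmetric products of a curve, in any dimension, from a single curve lying on them.
\bigskip

A smooth curve $C$ with ample normal bundle in a smooth projective variety $X$ has genus $g\ge q(X)$. Equality holds for the curves $C+D$ in the symmetric product $C^{(n)}$, where $D$ is an effective divisor of degree $n-1$. It also holds for suitable sections of projective bundles over these curves. In all these examples the Albanese image of $X$ is the image $W_k$ of some $C^{(k)}$ in the Jacobian $J(C)$. The problem is to decide when the equality $g=q(X)$ forces this to happen.
\medskip

For $g=0$ the variety is rationally connected (\cite{KMM}), and threefolds with $g=1$ were studied by Oguiso and Peternell (\cite[\S 5]{OP}). For surfaces of general type there is a complete answer, due to Mendes Lopes, Pardini and Pirola (\cite{MPP}, building on \cite{CCM}): the surface is birational to $C^{(2)}$, whatever the curve $C$ is.

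In higher dimension the closest result we know of is due to S\'aez (\cite{Sa}). She proves that $X\cong C^{(n)}$ if $C$ belongs to a chain of smooth subvarieties $C=V_1\subset V_2\subset\dots\subset V_n=X$ such that $V_i$ is an ample divisor of $V_{i+1}$ of degree $1$ on $C$ and $V_2$ has Albanese dimension $2$. Both \cite{MPP} and \cite{Sa} proceed by making a divisor move. If only the curve is given, there is no divisor to start from. In fact it is an open question of Hartshorne whether some multiple of a curve with ample normal bundle always moves (see \cite{Ot}).
\bigskip

We show that the curve alone is enough, provided that its gonality is large with respect to the dimension.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $n\ge 2$ and irregularity $q$, containing a smooth curve $C$ of genus $q$ with ample normal bundle. If $\gon(C)\ge (4n)^n$, then $\Alb(X)=J(C)$ and the Albanese image of $X$ is a translate of $W_k\cong C^{(k)}$ for some $1\le k\le n$.
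\end{thm}

Nothing is assumed here on the Albanese map, whose differential may vanish on all the directions normal to $C$. Since a very general curve has simple Jacobian, one obtains:

\begin{cor}\label{general}
Let $C$ be a very general curve of genus $g\ge 2(4n)^n$. If $C$ is embedded with ample normal bundle in an irregular smooth projective $n$-fold, then the Albanese image of that $n$-fold is a symmetric product of $C$.
\end{cor}

Under slightly stronger assumptions we describe $X$ itself, and in two cases the bound becomes linear.

\begin{thm}\label{main2}
Let $X$ be a smooth projective variety of dimension $n\ge2$ and irregularity $q$, containing a smooth curve $C$ of genus $q$ with ample normal bundle $N$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $\gon(C)\ge (4n)^n$ and every quotient bundle of $N$ has slope $\ge 1$;
\item[(b)] $\Cliff(C)\ge n$ and $N$ has a filtration whose quotients are line bundles of positive degree;
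\item[(c)] $\Cliff(C)\ge n$ and the Albanese map is an immersion along $C$.
\end{itemize}
Then the Albanese map of $X$ is a fibration onto $C^{(k)}$, for some $1\le k\le n$, with rationally connected general fibre. In particular, if $X$ is not uniruled, then it is birational to $C^{(n)}$ and $C$ moves in a family that covers $X$.
\end{thm}

Case (b) includes complete intersections of ample divisors, with no assumption on the singularities of the divisors or on their degrees on $C$.

The restriction on $C$, which has no counterpart for surfaces, cannot be removed:

\begin{thm}\label{examples}
Let $C$ be a curve of genus $g$ and let $n$ be an integer with $\gon(C)<n<g$. Then $C$ can be embedded with ample normal bundle in a smooth projective $n$-fold $X$ of general type such that $\Alb(X)=J(C)$, the Albanese map is birational onto its image, and $X$ is not birational to a symmetric product of any curve.

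If $C$ is not hyperelliptic and $n\le g-2$, one can also require the Albanese map to be an immersion along $C$.
\end{thm}

Since $\Cliff(C)\ge\gon(C)-3$, the bound in case (c) of Theorem \ref{main2} is optimal up to an additive constant. In the generality of Theorem \ref{main} two points are left open. We do not know whether $(4n)^n$ can be replaced by a linear function of $n$, nor whether the general Albanese fibre is always connected and rationally connected.
\bigskip

There are two steps in the proof of Theorem \ref{main}. In the first one we use special linear series on $C$ to classify the ample subbundles of small rank of the normal bundle of $C$ in $J(C)$. Applying this to the successive infinitesimal neighbourhoods of $C$ in $X$, we find that the Albanese image lies in some $W_m$, where $m$ is bounded in terms of $n$ but may exceed it. In the second step we bound the degree of the image in $W_m$, and we deduce that the image is a symmetric product from the rigidity of correspondences of small degree on $C$.

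\bigskip

\noindent{\bf Notation:} We work over $\CC$. Varieties are projective and irreducible, and $C$ is a smooth connected curve of genus $g$, with canonical bundle $K$ and Jacobian $J$.

For a line bundle $L$ on $C$ we set $\Cliff(L):=\deg L-2h^0(L)+2$. For $g\ge4$, $\Cliff(C)$ is the least value of $\Cliff(L)$ among the $L$ with $h^0(L),h^1(L)\ge 2$. One has $2\Cliff(C)+1\le g$ and, by \cite{CM},
$$\gon(C)-3\le\Cliff(C)\le\gon(C)-2.$$

For a vector bundle $E\neq 0$ on $C$, $\mumin(E)$ is the least slope of a nonzero quotient bundle. The bundle $E$ is ample if and only if $\mumin(E)>0$ (\cite{Ha2}), and then $\mumin(E)\ge 1/\rk E$. Since $\mumin$ is additive on tensor products (cf. \cite[\S 6.4]{La}), both $S^jE$ and $\bigwedge^jE$ have $\mumin\ge j\mumin(E)$.

\section{Auxiliary facts}

In the first two lemmas $X$ is a smooth variety of dimension $r+1\ge2$, and $C\subset X$ is a curve with ideal sheaf $\II$ and ample normal bundle $N$. A nonzero section of a vector bundle $\mathcal E$ on a neighbourhood of $C$ vanishes along $C$ to a finite order $j$. Its {\em leading term} is a nonzero section of $\mathcal E\otimes\II^j/\II^{j+1}=\mathcal E|_C\otimes (S^jN)^{\vee}$.

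The following consequences are well known (cf. \cite{Ot}).

\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] A morphism from $X$ to a variety that contracts $C$ is constant.
\item[(ii)] The map $J\to\Alb(X)$ is surjective.
\item[(iii)] Let $\mathcal E$ be a coherent sheaf on $X$ that is locally free near $C$, and let $L$ be a line bundle. If there is a nonzero map $\mathcal E\to L$, then $L\cdot C\ge\mumin(\mathcal E|_C)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Otherwise we can pull back a suitable local function and get a nonzero function near $C$ that vanishes on $C$. Its leading term is a nonzero map $S^jN\to\OO_C$ with $j\ge1$, which is impossible.

(ii) Apply (i) to the map from $X$ to the cokernel.

(iii) The leading term is a nonzero map $\mathcal E|_C\otimes S^jN\to L|_C$.
\end{proof}

The next bound combines Hartshorne's method of counting sections by their leading terms (\cite{Ha1}) with a count of exponents, as in the theory of Okounkov bodies (\cite{LM}).

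\begin{lem}\label{degree}
Let $b\colon X\to Y$ be a morphism onto a variety of dimension $e$, whose restriction to $C$ is an embedding. If $L$ is an ample line bundle on $Y$ with $L\cdot b(C)=1$, then $L^e\le e\,r^{e-1}$.
\end{lem}
\begin{proof}
Let $R$ be the local ring of $Y$ at the generic point of $b(C)$. Its residue field is $\CC(C)$. Hence the leading terms of the elements of $R$ of order $j$, together with $0$, form a $\CC(C)$-subspace of the generic fibre of $(S^jN)^{\vee}$. Let $G_j\subseteq (S^jN)^{\vee}$ be the corresponding subbundle. Filtering by the order of vanishing, we get
$$h^0(Y,tL)\le\sum_{j\ge0} h^0(C,G_j\otimes tL).$$
The subbundles of $G_j\otimes tL$ have slope $\le t-j/r$. So the $j$-th term is zero for $j>rt$. It is always at most $(t+1)\rk G_j$, because no nonzero section vanishes at $t+1$ points.

Choose a basis of the generic fibre of $N^{\vee}$, so that leading terms become forms in $r$ variables over $\CC(C)$. For $0\neq f\in R$ let $\nu(f)\in\mathbb N^r$ be the lexicographically first exponent that occurs in the leading term of $f$. Then $\rk G_j$ is the number of values of $\nu$ of total degree $j$.

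Take $f_0\in R$ nonconstant on $C$. If $\nu(f_1),\dots,\nu(f_s)$ are linearly independent, then $f_0,\dots,f_s$ are algebraically independent. Indeed $\nu$ vanishes on nonzero polynomials in $f_0$, and it takes distinct values on distinct monomials in $f_1,\dots,f_s$. So the values of $\nu$ span a space of dimension $\le e-1$, and the projection onto $e-1$ suitable coordinates is injective on them. Therefore
$$h^0(Y,tL)\le (t+1)\sum_{j\le rt}\rk G_j\le (t+1)\binom{rt+e-1}{e-1},$$
and the statement follows by letting $t\to\infty$.
\end{proof}

We also need a classical argument on correspondences.

\begin{lem}\label{corr}
Let $G$, $G'$ be algebraically equivalent effective divisors on $C\times C$ that contain no fibre of either projection, and let $m$ be their degree over the first factor. If $2m<\gon(C)$, then $G=G'$.
\end{lem}
\begin{proof}
Write $G(z)$ for the divisor cut by $G$ on $\{z\}\times C$. Since $\Pic^0(C\times C)=\Pic^0(C)\times\Pic^0(C)$, the linear equivalence class of $G(z)-G'(z)$ does not depend on $z$. So $G(z)+G'(w)$ and $G'(z)+G(w)$ are linearly equivalent effective divisors of degree $2m$, and therefore they are equal. Given $z$, for general $w$ the divisors $G(z)$ and $G(w)$ are disjoint. Hence $G(z)=G'(z)$.
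\end{proof}

\section{Ample subbundles of the normal bundle of $C$ in $J$}\label{sec:bundles}

Fix $z_0\in C$ and embed $C$ in $J$ by $z\mapsto\OO_C(z-z_0)$. Set $V:=H^0(K)$. The normal bundle of $C$ in $J$ is $M:=(V^{\vee}\otimes\OO_C)/T_C$. It is semistable of slope $2$ by \cite{PR}.

Let $D\ge0$ be a divisor of degree $d$, and embed $C$ in $C^{(d+1)}$ by $z\mapsto z+D$. For $p\in C$ let $x_p:=p+C^{(d)}$. This is an ample divisor of degree $1$ on $C$ (cf. \cite[Ch. VII]{ACGH}), and we denote by $x$ its numerical class.

The curve $C$ is the zero scheme of the natural section of the rank $d$ bundle $\mathcal E_D$ on $C^{(d+1)}$ whose fibre at $E$ is $H^0(\OO_C(E)|_D)$. The bundle $\mathcal E_D$ is an iterated extension of the line bundles $\OO(x_p)$, $p\in D$, so it is ample. The normal bundle $N_D:=\mathcal E_D|_C$ is an iterated extension of line bundles of degree $1$.

Consider the map
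$$u_D\colon C^{(d+1)}\to J,\qquad E\mapsto \OO_C(E-D-z_0).$$
If $d+1<\gon(C)$ it is an embedding, and we denote its image by $W_D$. In this case $C\subseteq W_D$ and $N_D$ is a subbundle of $M$. The preimage in $V^{\vee}$ of its fibre at $z$ is the annihilator of $H^0(K-D-z)$. If $D\le D'$, then $W_D\subseteq W_{D'}$.

In the rest of this section $g\ge4$.

\begin{prop}\label{key}
Let $N'\subseteq M$ be a subbundle of rank $s$, with $1\le s\le\Cliff(C)$. Then:
\begin{enumerate}
\item[(i)] $\deg N'\le s$;
\item[(ii)] if $N'$ is ample, then $N'=N_D$ for an effective divisor $D$ of degree $s$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $\deg N'>0$. Note that $g\ge 2s+1$. Let $F$ be the dual of the preimage of $N'$ in $V^{\vee}\otimes\OO_C$. Then $F$ has rank $s+1$ and degree $2g-2-\deg N'\le 2g-3$. The evaluation map of $K$ factors through surjections $V\otimes\OO_C\to F\to K$, so $V\subseteq H^0(F)$.

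We build subbundles $0=F_0\subset F_1\subset\dots\subset F_\ell$ of $F$. Let $V_i$ be the image of $V$ in $H^0(F/F_i)$. If $\dim V_{i-1}>\rk (F/F_{i-1})$, we choose a subbundle $G_i=F_i/F_{i-1}$ of least rank $m_i$ among those for which $U_i:=V_{i-1}\cap H^0(G_i)$ has dimension $>m_i$, and we write $\dim U_i=m_i+t_i$. The process stops when $\dim V_\ell=\rk(F/F_\ell)$. Then $F/F_\ell=V_\ell\otimes\OO_C$, and so
$$\det F=\bigotimes_i\det G_i,\qquad \sum_i t_i=g-s-1>0.$$
By the minimality of $m_i$, the kernel of $\bigwedge^{m_i}U_i\to H^0(\det G_i)$ contains no nonzero decomposable vector. Comparing with the dimension of the Grassmannian, we get the inequality of Paranjape and Ramanan (\cite{PR}):
\begin{equation}\label{eq:PR}
h^0(\det G_i)\ge m_it_i+1.
\end{equation}

Assume that $\ell\ge2$. By \eqref{eq:PR} we can write $\det F=A\otimes B$, with $\deg A\le\deg B$, $h^0(A),h^0(B)\ge2$ and $h^0(A)+h^0(B)-2\ge g-s-1$. Hence
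$$\Cliff(A)+\Cliff(B)\le (2g-3)-2(g-s-1)=2s-1.$$
Since $\deg A\le g-2$, we have $h^1(A)\ge 2$ and so $\Cliff(A)\ge s$. If $h^1(B)\ge2$, then also $\Cliff(B)\ge s$. If $h^1(B)\le1$, then
$$\Cliff(B)=2g-\deg B-2h^1(B)\ge\deg A+1>s.$$
In both cases we have a contradiction, so $\ell=1$.

Since $\deg F\le 2g-3$, we have $h^0(\det F)\le g-1$. If $m_1\ge2$, then \eqref{eq:PR} gives $g\le 2s$, which is false. So $G_1\cong\det F$ is a line bundle and $\dim U_1=g-s$. The map $G_1\to K$ is injective on $U_1$, hence nonzero. It vanishes on a divisor $D$ of degree $\deg N'$, and $U_1\subseteq H^0(K-D)$.

It follows that $h^1(D)\ge g-s\ge2$ and, by Riemann--Roch, $\deg D\le s+h^0(D)-1$. If $h^0(D)\ge2$, this gives $\Cliff(D)<s$, a contradiction. So $\deg N'=\deg D\le s$, which proves (i).

In particular $\deg D+1<\gon(C)$. Since $F/G_1=(V/U_1)\otimes\OO_C$, for $z\notin D$ the kernel of $V\to F|_z$ is contained in $U_1\cap H^0(K-z)\subseteq H^0(K-D-z)$. Taking annihilators we get $N_D\subseteq N'$. The bundle $N'/N_D$ has degree $0$, so it is zero if $N'$ is ample. This proves (ii).
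\end{proof}

\begin{cor}\label{step}
Let $D\ge 0$ be a divisor of degree $d$ and let $G$ be an ample bundle with $d+\rk G\le\Cliff(C)$. If $\phi\colon G\to M/N_D$ is a nonzero map, then:
\begin{enumerate}
\item[(i)] the saturation of $\phi(G)$ is $N_{D'}/N_D$, for a divisor $D'\ge D$ of degree at most $d+\rk G$;
\item[(ii)] $\mumin(G)\le1$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) The saturation of $\phi(G)$ is ample, and so is its preimage in $M$. By Proposition \ref{key} this preimage is $N_{D'}$ for some $D'$ of degree at most $d+\rk G$. The inclusion $N_D\subseteq N_{D'}$ means that $H^0(K-D'-z)\subseteq H^0(K-D-z)$ for every $z$.

Suppose that a point $p$ has larger multiplicity in $D$ than in $D'$. Then for general $z$ the point $p$ is a base point of $|K-D'-z|$, that is, $h^0(D'+p+z)\ge2$. Since $K-D'-p$ is effective and $z$ is general, this gives $h^0(D'+p)\ge2$. But $\deg D'+1<\gon(C)$. Hence $D\le D'$.

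(ii) The bundle $N_{D'}/N_D$ has slope $1$, so $\phi(G)$ has slope $\le1$.
\end{proof}

\begin{cor}\label{three}
Let $D\ge0$ be a divisor of degree $d$, with $2d\le\Cliff(C)$. Then every subbundle of $M/N_D$ has slope $\le3$.
\end{cor}
\begin{proof}
Let $Q\subseteq M/N_D$ be a subbundle of rank $s$ and degree $>3s$. Its preimage in $M$ has rank $d+s$ and degree $>d+3s$. Since $M$ is semistable of slope $2$, we get $s<d$. So $d+s\le\Cliff(C)$, and this contradicts Proposition \ref{key} (i).
\end{proof}

\section{Varieties mapping to the Jacobian}

Here we study the following situation:
\begin{itemize}
\item $X$ is a smooth variety of dimension $n=r+1\ge2$;
\item $C\subset X$ is a curve with ideal sheaf $\II$ and ample normal bundle $N$;
\item $a\colon X\to J$ is a morphism that extends the embedding $C\subset J$.
\end{itemize}

\begin{prop}\label{contain}
\begin{enumerate}
\item[(i)] If $\Cliff(C)\ge\binom{4r}{r}$, then $a(X)\subseteq W_D$ for a divisor $D\geq 0$ with $\deg D+1\le\binom{2r}{r}$.
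\item[(ii)] Assume either that $\Cliff(C)\ge\binom{4r}{r}$ and $\mumin(N)\ge1$, or that $\Cliff(C)\ge n$ and $N$ is filtered by line bundles of positive degree. Then $a(X)\subseteq W_D$ for a divisor $D\geq 0$ such that the induced map $N\to N_D$ is surjective.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\II_D$ be the ideal sheaf of the scheme $a^{-1}(W_D)$. We look for divisors $0=D_0\le D_1\le\cdots$ such that $\II_{D_j}\subseteq\II^{j+1}$. This holds for $j=0$.

Given $D_{j-1}$, pulling back the equations of $W_{D_{j-1}}$ defines a map from the conormal bundle of $W_{D_{j-1}}$, restricted to $C$, to $\II^j/\II^{j+1}$. Denote its transpose by
$$\phi_j\colon S^jN\to M/N_{D_{j-1}}.$$
If $\phi_j=0$, we take $D_j:=D_{j-1}$. If $\phi_j\neq0$ and Corollary \ref{step} applies to $\phi_j$, we take for $D_j$ the divisor $D'$ that it provides. Then $\II_{D_j}\subseteq\II_{D_{j-1}}\subseteq\II^j$, and the composite map $S^jN\to M/N_{D_j}$ is zero. Hence $\II_{D_j}\subseteq\II^{j+1}$, as required.

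If the sequence is defined for all $j$ and is eventually equal to $D$, then $\II_D=0$ by Krull's intersection theorem, that is, $a(X)\subseteq W_D$.
\smallskip

(i) We have
$$\sum_{i=1}^{j}\rk S^iN=\binom{j+r}{r}-1.$$
So, by induction, for $j\le 3r$ Corollary \ref{step} applies whenever $\phi_j\ne0$, and $\deg D_j\le\binom{j+r}{r}-1$. If $j\le3r$ and $\phi_j\neq0$, the same corollary gives
\begin{equation}\label{eq:j}
j/r\le j\mumin(N)\le\mumin(S^jN)\le 1.
\end{equation}
Hence $D_{3r}=D_r$. Call this divisor $D$. We have $2\deg D\le 2\binom{2r}{r}\le\binom{4r}{r}$, so by Corollary \ref{three} the subbundles of $M/N_D$ have slope $\le3$. For $j>3r$ we have $\mumin(S^jN)>3$. Hence, by induction, $\phi_j=0$ and $D_j=D$ for all $j>3r$.
\smallskip

(ii) In both cases $D:=D_1$ is defined and has degree $d\le r$. We claim that $\phi_j=0$ for all $j\ge2$. In the first case this follows from \eqref{eq:j} and the proof of (i).

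In the second case let $j\ge 2$ be the first index with $\phi_j\ne0$. The bundle $S^jN$ is filtered by line bundles of degree $\ge2$, and one of these has a nonzero map to $M/N_D$. Since $d+1\le n\le \Cliff(C)$, this contradicts Corollary \ref{step} (ii).

So $a(X)\subseteq W_D$. The image of $N$ in $N_D$ has rank $d$ by construction. It has degree $\ge d$, because in both cases $\mumin(N)\ge1$. Hence it is the whole of $N_D$.
\end{proof}

To describe the fibres we use a theorem of Campana and P\u aun (\cite[Thm. 1.1]{CP}), which extends one of Bogomolov and McQuillan. Let $\alpha$ be a curve class on $X$ that has nonnegative degree on every effective divisor. Let $\mathcal F\subset T_X$ be a foliation such that $c_1(\mathcal Q)\cdot\alpha>0$ for every nonzero torsion free quotient $\mathcal Q$ of $\mathcal F$. Then the general leaf of $\mathcal F$ is algebraic and its closure is rationally connected.

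\begin{prop}\label{fibres}
Assume that $\mumin(N)\ge1$, that $a(X)\subseteq W_D$ and that $N\to N_D$ is surjective. Then $a\colon X\to W_D$ is surjective, with connected fibres, and its general fibre is rationally connected.
\end{prop}
\begin{proof}
The map $a\colon X\to W_D$ is smooth along $C$, hence surjective. Let $X\to Z\xrightarrow{h}W_D$ be its Stein factorization and let $C'\subseteq Z$ be the image of $C$. Local analytic sections of $a$ give local sections of $h$ through every point of $C'$. Since $Z$ is normal, $h$ is \'etale along $C'$. So $C'$ is a connected component of $h^{-1}(C)$, and it maps isomorphically to $C$.

On the other hand, $h^{-1}(C)$ is the zero locus of a section of the ample bundle $h^*\mathcal E_D$, whose rank is less than $\dim Z$. By the theorem of Fulton and Lazarsfeld (\cite{FL}) such a locus is connected; this is obvious if $D=0$. Hence $h^{-1}(C)=C'$ and $h$ has degree $1$, so the fibres of $a$ are connected.

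Assume now that the general fibre has positive dimension, and let $\mathcal F:=\ker(da)$. Near $C$ this is a subbundle of $T_X$, and $\mathcal F|_C=N_0:=\ker(N\to N_D)$. A quotient bundle $Q$ of $N_0$ gives a quotient of $N$ that is an extension of $N_D$ by $Q$. Since $\deg N_D=\rk N_D$, it follows that $\mumin(N_0)\ge1$.

By Lemma \ref{basic} (iii), $C$ has nonnegative degree on every effective divisor. If $\mathcal Q$ is a torsion free quotient of $\mathcal F$ of rank $s>0$, the same lemma, applied to $\bigwedge^s\mathcal F\to\det\mathcal Q$, gives $c_1(\mathcal Q)\cdot C>0$. So we can apply \cite[Thm. 1.1]{CP} with $\alpha=[C]$.
\end{proof}

\section{Subvarieties of small degree of a symmetric product}

The following result allows us to pass from the inclusion given by Proposition \ref{contain} (i) to an equality.

\begin{prop}\label{rigid}
Let $Y\subseteq C^{(k)}$ be a subvariety of dimension $e$ that contains a curve $C+D$, and set $\delta:=x^e\cdot Y$. Assume that $2k\delta<\gon(C)$ and that the set
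$$\DD_Y:=\{(z,E)\in C\times Y\ |\ z\in E\}$$
is irreducible. Then $Y=C^{(k)}$.
\end{prop}
\begin{proof}
Let $Z\subseteq C^k$ be an irreducible component of the preimage of $Y$. Denote by $y_1,\dots,y_k\colon Z\to C$ the projections and by $\sigma\colon Z\to Y$ the sum map. For every $i$ the map $(y_i,\sigma)\colon Z\to\DD_Y$ is finite. Since $\DD_Y$ is irreducible of dimension $e$, this map is surjective. In particular no $y_i$ is constant.

Assume for contradiction that $e<k$. After renumbering, we may suppose that $(y_2,\dots,y_{e+1})\colon Z\to C^e$ is generically finite. Near a general point of $Z$, $y_1$ is then a nonconstant function of $y_2,\dots,y_{e+1}$, and we may suppose that $\partial y_1/\partial y_2\neq0$.

Let $H\subset (C\times C)\times C^{e-1}$ be the image of $Z$ under $(y_2,y_1,y_3,\dots,y_{e+1})$. It is an irreducible hypersurface. For general $\mathbf p=(p_3,\dots,p_{e+1})$ the fibre $H_{\mathbf p}\subset C\times C$ is a reduced curve, and both $y_2$ and $y_1$ are nonconstant on each of its components.

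Let $m$ be the degree of $H_{\mathbf p}$ over the first factor. For general $p_2$, there are $m$ points $y$ with $(p_2,y)\in H_{\mathbf p}$. Each of them belongs to a divisor
$$E\in Y\cap x_{p_2}\cap\dots\cap x_{p_{e+1}}.$$
Since the divisors $x_p$ have no common point, this intersection is finite, and so it has at most $\delta$ points. Hence $m\le k\delta$.

The curves $H_{\mathbf p}$ are algebraically equivalent, so by Lemma \ref{corr} the general ones are all equal to one curve $G$. Thus $(y_2,y_1)$ maps $Z$ into $G$.

Now, for every $z\in C$ there is a point of $Z$ at which $y_2=z$ and $\sigma=z+D$. At this point $y_1$ belongs to the support of $D$. It follows that $G$ contains $C\times\{p\}$ for some $p\in D$. This is a contradiction, because $y_1$ is nonconstant on every component of $G$.
\end{proof}

\section{Proof of the main results}

We begin with a reduction that is common to Theorems \ref{main} and \ref{main2}. Normalize the Albanese map so that it sends $z_0$ to $0$. By Lemma \ref{basic} (ii) and the assumption $g=q$, the map $\pi\colon J\to\Alb(X)$ is an isogeny. The \'etale cover $X':=X\times_{\Alb(X)}J$ is connected, because $\pi_1(X)\to\pi_1(\Alb(X))$ is surjective. The curve $C$ lifts to $X'$ with the same normal bundle, and the projection $a\colon X'\to J$ extends the embedding $C\subset J$.

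Suppose that $a(X')=W_D$ for some $D$. Then $k:=\dim W_D\le n<g$. The variety $W_D$ is invariant under translation by $\ker\pi$, and hence so is the theta divisor $W_D+W_{g-1-k}$. So $\pi$ is an isomorphism, $X'=X$ and $a$ is the Albanese map. Therefore it is enough to prove the two theorems for a morphism $a\colon X\to J$ that extends $C\subset J$, in place of the Albanese map.

Set $r:=n-1$. If $\gon(C)\ge(4n)^n$, then
\begin{equation}\label{eq:cliff}
\Cliff(C)\ge(4n)^n-3\ge(4r)^r\ge\binom{4r}{r}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{eq:cliff} and Proposition \ref{contain} (i), $a$ factors through $W_D\cong C^{(d+1)}$, where $d+1\le\binom{2r}{r}\le4^r$. Let $\DD\subset C\times X$ be the pull back of the universal divisor. It is finite over $X$, and its restriction to $C\times C$ is $\Delta+(D\times C)$, where $\Delta$ is the diagonal.

Write $\DD=\DD_1+\DD_2$, where $\DD_1$ is a prime divisor that contains $\Delta$. The restriction of $\DD_2$ to $C\times C$ is $D''\times C$ for some $0\le D''\le D$. So the morphism from $X$ to a symmetric product defined by $\DD_2$ contracts $C$, and by Lemma \ref{basic} (i) it is constant. Thus $\DD_2=D''\times X$. Replacing $D$ by $D-D''$, we may assume that $\DD$ is irreducible.

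Set $k:=\deg D+1$, let $Y\subseteq C^{(k)}$ be the image of $X$ and let $e:=\dim Y\le n$. The set $\DD_Y$ is the image of $\DD$, so it is irreducible. By Lemma \ref{degree} we have $\delta:=x^e\cdot Y\le nr^r$, and so
$$2k\delta\le 2n(4r)^r<(4n)^n\le\gon(C).$$
By Proposition \ref{rigid}, $Y=C^{(k)}$, that is, $a(X)=W_D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{general}]
The Jacobian of $C$ is simple, so the irregularity is equal to $g$ by Lemma \ref{basic} (ii). Since $\gon(C)=\lfloor(g+3)/2\rfloor\ge(4n)^n$, Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In case (c), $N$ is an ample subbundle of $M$ of rank $n-1$. By Proposition \ref{key} it is of the form $N_D$, so (b) holds. In cases (a) and (b) we have $\mumin(N)\ge1$, and the first statement follows from \eqref{eq:cliff}, Proposition \ref{contain} (ii) and Proposition \ref{fibres}.

If $X$ is not uniruled, the general fibre is a point, so $X\to C^{(n)}$ is birational. This map is \'etale along $C$, hence it is an isomorphism over a neighbourhood of $C+D$. The curves $C+D'$, with $D'$ general, lie in this neighbourhood, and they give the covering family.
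\end{proof}

\section{Curves of small gonality}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $|A|$ be a pencil of degree $\gamma:=\gon(C)\geq 2$. It is complete and base point free. Choose general points $p_1,\dots,p_n\in C$ and set $D:=\sum p_i$. The divisors $A_i\in|A|$ that contain $p_i$ are reduced and pairwise disjoint. As in \S\ref{sec:bundles}, we identify $C$ with $C+D=x_{p_1}\cap\dots\cap x_{p_n}\subset C^{(n+1)}$.

The divisors $\sum_{p\in A_i}x_p$ are pull backs of hyperplanes under the map $C^{(n+1)}\to(\pp^1)^{(n+1)}=\pp^{n+1}$ induced by $|A|$. So they are defined by sections $\sigma_1,\dots,\sigma_n$ of one line bundle, whose restriction to $C$ is $A$. The section $\sigma_1+\dots+\sigma_n$ vanishes on $C$. Its differential along $C$ is the map
$$\psi\colon N_D=\bigoplus_{i=1}^n\OO_C(p_i)\to A$$
given on the $i$-th summand by a section with divisor $A_i-p_i$. This map is surjective. So the divisor $Y:=\{\sigma_1+\dots+\sigma_n=0\}$ is smooth along $C$, and the normal bundle of $C$ in $Y$ is $N:=\ker\psi$, of rank $n-1$ and degree $n-\gamma$.

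Being a complete intersection of ample divisors, $C$ meets every component of $Y$. Hence $Y$ is reduced and irreducible. Let $X\to Y$ be a resolution that is an isomorphism near $C$.
\smallskip

We show that $N$ is ample. The composite of $\OO_C^{n}\to N_D$ with $\psi$ is given by $n$ nonzero sections that span $H^0(A)$. The space of linear relations among them has dimension $n-2$ and contains no coordinate vector. So it generates a trivial subbundle of $N$, and we have an exact sequence
$$0\to\OO_C^{n-2}\to N\to L\to0,$$
where $L$ is a line bundle of degree $n-\gamma>0$.

If $N$ is not ample, it has a nonzero quotient bundle $Q$ of degree $\le0$. The image $Q'$ of $\OO_C^{n-2}$ in $Q$ has degree $\ge0$. The sheaf $Q/Q'$ is a quotient of $L$, so it has positive degree unless it is zero. Therefore $Q=Q'$ is trivial and $H^0(N^{\vee})\neq0$.

On the other hand, $H^0(N^{\vee})$ is dual to the cokernel of the map $\bigoplus H^0(K+p_i)\to H^0(K+A)$. The image of this map contains $H^0(A)\cdot H^0(K)$. By the base point free pencil trick, the latter space has dimension
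$$2g-h^0(K-A)=g+\gamma-1=h^0(K+A).$$
So $H^0(N^{\vee})=0$, and $N$ is ample.
\smallskip

The map $u_D$ induces a morphism $a\colon X\to J$ that extends $C\subset J$. So the surjection $J\to\Alb(X)$ of Lemma \ref{basic} (ii) has a left inverse, and $a$ is the Albanese map. Since $n+1\le g$, we have $h^0(D+z)=1$ for general $z$. Hence $h^0(E)=1$ for general $E\in Y$, and $a$ is birational onto its image.

The numerical class of $Y$ is $\gamma x$, so the class of $a(X)$ is $\gamma[W_n]$. The class $\theta^{g-n}/(g-n)!$ of $W_n$ is not divisible in the integral cohomology of a Jacobian. Hence $X$ is not birational to a symmetric product of any curve.

The class of the divisor $a(X)+W_{g-1-n}$ is a positive multiple of $\theta$. So $a(X)$ is not invariant under a nonzero abelian subvariety, and $X$ is of general type by Ueno's theorem (\cite[\S10]{Ue}).

Finally, if $C$ is not hyperelliptic and $n\le g-2$, then $|K-D|$ is base point free by the general position theorem (\cite[Ch. III]{ACGH}). So $h^0(D+z)=1$ for every $z\in C$, and $u_D$ is an immersion along $C$.
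\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris, {\em Geometry of algebraic curves. Vol. I}, Grundlehren Math. Wiss. {\bf 267}, Springer, 1985.

\bibitem[CP]{CP} F. Campana, M. P\u aun, {\em Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 129} (2019), 1--49.

\bibitem[CCM]{CCM} F. Catanese, C. Ciliberto, M. Mendes Lopes, {\em On the classification of irregular surfaces of general type with nonbirational bicanonical map}, Trans. Amer. Math. Soc. {\bf 350} (1998), 275--308.

\bibitem[CM]{CM} M. Coppens, G. Martens, {\em Secant spaces and Clifford's theorem}, Compositio Math. {\bf 78} (1991), 193--212.

\bibitem[FL]{FL} W. Fulton, R. Lazarsfeld, {\em On the connectedness of degeneracy loci and special divisors}, Acta Math. {\bf 146} (1981), 271--283.

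\bibitem[Ha1]{Ha1} R. Hartshorne, {\em Cohomological dimension of algebraic varieties}, Ann. of Math. (2) {\bf 88} (1968), 403--450.

\bibitem[Ha2]{Ha2} R. Hartshorne, {\em Ample vector bundles on curves}, Nagoya Math. J. {\bf 43} (1971), 73--89.

\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka, S. Mori, {\em Rationally connected varieties}, J. Algebraic Geom. {\bf 1} (1992), 429--448.

\bibitem[La]{La} R. Lazarsfeld, {\em Positivity in algebraic geometry. II}, Ergeb. Math. Grenzgeb. (3) {\bf 49}, Springer, 2004.

\bibitem[LM]{LM} R. Lazarsfeld, M. Musta\c t\u a, {\em Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 42} (2009), 783--835.

\bibitem[MPP]{MPP} M. Mendes Lopes, R. Pardini, G. P. Pirola, {\em A characterization of the symmetric square of a curve}, Int. Math. Res. Not. (2012), no. 3, 493--500.

\bibitem[OP]{OP} K. Oguiso, T. Peternell, {\em The dual K\"ahler cone of compact K\"ahler threefolds}, Comm. Anal. Geom. {\bf 12} (2004), 1131--1154.

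\bibitem[Ot]{Ot} J. C. Ottem, {\em On subvarieties with ample normal bundle}, J. Eur. Math. Soc. {\bf 18} (2016), 2459--2468.

\bibitem[PR]{PR} K. Paranjape, S. Ramanan, {\em On the canonical ring of a curve}, in: Algebraic geometry and commutative algebra, Vol. II, Kinokuniya, 1988, 503--516.

\bibitem[Sa]{Sa} M. S\'aez, {\em Characterization of $C^{(n)}$}, arXiv:1406.1383.

\bibitem[Ue]{Ue} K. Ueno, {\em Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. {\bf 439}, Springer, 1975.

\end{thebibliography}

\end{document}
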